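\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{prob}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}

\title{The strict-EKR property and stability for pseudo-Paley graphs of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Asgarli, Goryainov, Lin, and Yip showed that every maximum clique of a Peisert-type graph lies in the rational span of the canonical cliques. We determine the exact denominator in their theorem, and obtain much stronger conclusions for its principal examples. Let $q=p^n$ be odd. If $n$ is odd and the connection set is a union of at most half of the cyclotomic classes of order $p+1$ in $\F_{q^2}$, we prove that every maximum clique is canonical. This settles Mullin's conjecture on Peisert graphs. We also prove that every clique with more than $\frac{q+1}{2}+\frac{q}{p}$ vertices in the Paley graph of order $q^2$ lies in a canonical clique. This confirms the conjectured size of the second largest maximal cliques exactly for primes $q\equiv 3 \pmod 4$, to within one for all other primes, and asymptotically as $p\to\infty$.
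\end{abstract}

\maketitle

\section{Introduction}

In this paper $q=p^n$ is always a power of an odd prime $p$. We write $\F_q$ for the field of order $q$, and $\F_q^+$ and $\F_q^*$ for its additive and multiplicative groups. The characteristic vector of a set $A$ of vertices is denoted by $v_A$. We are concerned with large cliques in the following Cayley graphs.

\begin{defn}[Peisert-type graphs \cite{AGLY,AY}]
Let $1\leq m\leq q$, and let $S$ be a union of $m$ cosets of $\F_q^*$ in $\F_{q^2}^*$. The graph $\operatorname{Cay}(\F_{q^2}^+,S)$, in which $x$ and $y$ are joined when $x-y\in S$, is a \emph{Peisert-type graph of type $(m,q)$}. Its \emph{canonical cliques} are the sets $a\F_q+b$ with $a\in S$ and $b\in\F_{q^2}$.
\end{defn}

The main examples come from cyclotomy. Let $g$ generate $\F_{q^2}^*$ and let $d\geq 2$ divide $q+1$. The cosets of $\langle g^d\rangle$ are the \emph{cyclotomic classes of order $d$}. The choice $S=\langle g^d\rangle$ gives the $d$-Paley graph $GP(q^2,d)$, which for $d=2$ is the Paley graph $P_{q^2}$. For even $d$, the choice $S=\bigcup_{0\leq j<d/2}g^j\langle g^d\rangle$ gives the generalized Peisert graph $GP^*(q^2,d)$, which for $d=4$ is the Peisert graph $P^*_{q^2}$.

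Canonical cliques are always maximum cliques. In the spirit of the Erd\H{o}s-Ko-Rado (EKR) theorem \cite{GM}, one may hope for the following increasingly strong converses.
\begin{itemize}
\item EKR-module property: for every maximum clique $C$, the vector $v_C$ is in the $\mathbb{Q}$-span of the vectors $v_L$ with $L$ canonical.
\item strict-EKR property: there are no maximum cliques besides the canonical ones.
\item stability: every clique whose size exceeds some threshold well below $q$ is a subset of a canonical clique.
\end{itemize}
Our starting point is the main theorem of Asgarli, Goryainov, Lin, and Yip.

\begin{thm}[\cite{AGLY}]\label{thm:AGLY}
Every Peisert-type graph has the EKR-module property.
\end{thm}

We strengthen this theorem at each of the three levels. The first step is elementary and applies to all Peisert-type graphs. Regard $\F_{q^2}$ as the affine plane $AG(2,q)$. For a maximum clique $C$, let $s(C)$ be the greatest common divisor of the numbers $|C\cap L|$, where $L$ runs over all lines whose direction is determined by two points of $C$.

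\begin{thm}\label{thm:integral}
Let $C$ be a maximum clique of a Peisert-type graph of order $q^2$, and let $a\in\Z$. Then $s(C)$ divides $q$, and $av_C$ is in the $\Z$-span of the characteristic vectors of the canonical cliques if and only if $q/s(C)$ divides $a$. In particular, the EKR-module property holds over $\Z$ if and only if the strict-EKR property holds.
\end{thm}

Some Peisert-type graphs do have non-canonical maximum cliques \cite[Section 5]{AGLY}, so any further improvement has to use the structure of $S$. The strict-EKR property was proved for $P_{q^2}$ by Blokhuis \cite{Blo} and for $GP(q^2,d)$ by Sziklai \cite{Szi}. Mullin \cite[Chapter 8]{Mul} conjectured it for $P^*_{q^2}$ whenever $q\equiv 3\pmod 4$. Asgarli and Yip \cite{AY} confirmed her conjecture for $p>8.2n^2$ using character sums, and Xiong and Yip \cite{XY} recently treated more general unions of cyclotomic classes. As far as we know, the existing results that apply to Peisert graphs all require $p$ to be large in terms of $n$, and \cite{BGSY} lists the classification as unknown. Our first main result has no such requirement.

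\begin{thm}\label{thm:strict}
Let $q=p^n$ with $n$ odd, and let $S\subset\F_{q^2}^*$ be a nonempty union of at most $\frac{p+1}{2}$ cyclotomic classes of order $p+1$. Then the Peisert-type graph $\operatorname{Cay}(\F_{q^2}^+,S)$ has the strict-EKR property.
\end{thm}

The number $\frac{p+1}{2}$ cannot be increased, already for $n=1$ \cite[Theorem 1.3]{GY}.

\begin{cor}[Mullin's conjecture]\label{cor:Mullin}
For every prime power $q\equiv 3\pmod 4$, the Peisert graph $P^*_{q^2}$ has the strict-EKR property. The same holds for $GP^*(q^2,d)$ whenever $d\geq 4$ is an even common divisor of $p+1$ and $q+1$.
\end{cor}

We turn to stability. Baker, Ebert, Hemmeter, and Woldar \cite{BEHW} constructed maximal cliques in $P_{q^2}$ of size $\frac{q+1}{2}$ for $q\equiv 1\pmod 4$ and of size $\frac{q+3}{2}$ for $q\equiv 3\pmod 4$. Their conjecture that these are the second largest maximal cliques has been checked for $q\leq 109$ \cite{BGSY}. For general $q$, not even the upper bound $q-\sqrt{q}/2$ appears to have been known; see the introductions of \cite{GSY,Yip}. For $d\geq 3$, Sziklai \cite{Szi} proved that cliques of $GP(q^2,d)$ with more than $q-(1-1/d)\sqrt q$ vertices are collinear, and for $q=p$ a theorem of Sz\H{o}nyi \cite{Szo} lowers this threshold to about $19p/20$. Better bounds for $d>\sqrt q$ are given in \cite{GSY}. Our second main result is the following.

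\begin{thm}\label{thm:stable}
Let $d\geq 2$ divide $q+1$, put $m=\frac{q+1}{d}$, and let $C$ be a clique of $GP(q^2,d)$ that is not contained in a canonical clique.
\begin{enumerate}[(1)]
\item If $d\mid (p+1)$, then $|C|\leq m+\frac{q}{p}$. In particular, in the Paley graph $P_{q^2}$ we always have
$$|C|\leq \frac{q+1}{2}+\frac{q}{p}.$$
\item For any $d$, either $|C|\leq 2m$, or $C$ is contained in an affine image of a subfield of $\F_{q^2}$ of order at most $q^{2/3}$.
\end{enumerate}
\end{thm}

For Paley graphs the bound never exceeds $\frac{5q+3}{6}$, and it is asymptotic to the conjectured value as $p\to\infty$, uniformly in $n$. The proof uses only linear algebra with polynomials, and it does not rely on Blokhuis' theorem. When $q$ is prime, the bound is sharp or off by at most one.

\begin{cor}\label{cor:prime}
Let $d\geq 2$ divide $p+1$, and suppose that $m=\frac{p+1}{d}\geq 3$. Let $\omega_2$ be the second largest size of a maximal clique in $GP(p^2,d)$.
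\begin{enumerate}[(1)]
\item If $m$ is even, then $\omega_2=m+1$. In particular, the second largest maximal cliques of $P_{p^2}$ have size $\frac{p+3}{2}$ for every prime $p\equiv 3\pmod 4$ with $p\geq 7$.
\item If $m$ is odd, then $\omega_2\in\{m,m+1\}$. If moreover $\binom{m}{k}\not\equiv\pm m\pmod p$ for all $2\leq k\leq m-2$, then $\omega_2=m$.
\end{enumerate}
\end{cor}

We do not prove the conjecture of \cite{BEHW} in full. The exact value remains open for proper prime powers, and for the primes $p\equiv 1\pmod 4$ that fail the condition in (2).

\subsection*{Outline of the paper}
Section~\ref{sect:prelim} collects the standard facts that we need. Theorem~\ref{thm:integral} is proved in Section~\ref{sect:integral}. Section~\ref{sect:strict} is devoted to Theorem~\ref{thm:strict} and Corollary~\ref{cor:Mullin}, and Section~\ref{sect:stable} to Theorem~\ref{thm:stable} and Corollary~\ref{cor:prime}. These three sections can be read independently. Two open problems appear in Section~\ref{sect:open}.

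\section{Preliminaries}\label{sect:prelim}

We recall the geometry of Peisert-type graphs in \ref{subsect:geometry}, two classical facts on polynomials in \ref{subsect:classical}, and leading monomials in \ref{subsect:leading}.

\subsection{Cliques and directions}\label{subsect:geometry}
The lines of $AG(2,q)$ are the sets $a\F_q+b$ with $a\neq 0$, and the \emph{direction} of such a line is $a\F_q^*$. Note that $a\F_q^*=a'\F_q^*$ if and only if $a^{q-1}=(a')^{q-1}$. The canonical cliques are the lines whose direction lies in $S$, so a collinear clique is contained in a canonical clique. A line with one of the other $q+1-m\geq 1$ directions meets any clique at most once. Hence a maximum clique has $q$ vertices and meets each such line exactly once.

The next result rests on the direction theorem of Blokhuis, Ball, Brouwer, Storme, and Sz\H{o}nyi \cite{BBBSS} and Ball \cite{Ball}. It is used only for Theorem~\ref{thm:strict}.

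\begin{thm}[{\cite[Theorem 1.2]{AY}}]\label{thm:subspace}
In a Peisert-type graph of type $(m,q)$ with $m\leq\frac{q+1}{2}$, every maximum clique containing $0$ is an $\F_p$-subspace of $\F_{q^2}$.
\end{thm}

\subsection{Lagrange's identity and Lucas' theorem}\label{subsect:classical}
Let $B\subset\F_{q^2}$ have $N$ elements, and put $P(T)=\prod_{b\in B}(T-b)$. Comparing coefficients of $T^{N-1}$ in the Lagrange interpolation formula for $T^k$ gives
\begin{equation}\label{eq:Lagrange}
\sum_{b\in B}\frac{b^k}{P'(b)}=
\begin{cases}
0,&\text{if } 0\leq k<N-1,\\
1,&\text{if } k=N-1.
\end{cases}
\end{equation}
Lucas' theorem says that $\binom{m}{k}\not\equiv 0\pmod p$ if and only if each base-$p$ digit of $k$ is at most the corresponding digit of $m$.

\subsection{Leading monomials}\label{subsect:leading}
Order the monomials of $\F_{q^2}[T]^2$ by
$$(1,0)<(0,1)<(T,0)<(0,T)<(T^2,0)<(0,T^2)<\cdots.$$
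The \emph{leading monomial} of a nonzero pair of polynomials is the largest monomial occurring in it. By Gaussian elimination, the elements of a subspace of finite dimension $r$ have exactly $r$ distinct leading monomials. Likewise, for a subspace of codimension $N$, exactly $N$ monomials fail to occur as leading monomials. The following lemma is familiar from rational interpolation and the decoding of Reed-Solomon codes; compare \cite{Fit}.

\begin{lem}\label{lem:module}
Let $\Lambda$ be an $\F_{q^2}[T]$-submodule of $\F_{q^2}[T]^2$ of finite codimension $N$ over $\F_{q^2}$. There are integers $\alpha,\beta\geq 0$ with $\alpha+\beta=N$ such that the leading monomials of $\Lambda$ are the $(T^k,0)$ with $k\geq\alpha$ and the $(0,T^k)$ with $k\geq\beta$. If $\max(\alpha,\beta)>m$, then the elements of $\Lambda$ with both entries of degree at most $m$ are polynomial multiples of a single pair.
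\end{lem}

\begin{proof}
The set of leading monomials is closed under multiplication by $T$, which gives the first assertion. If $\max(\alpha,\beta)>m$, then all leading monomials of degree at most $m$ lie in the same coordinate. Choose $b\in\Lambda$ with the least leading monomial in that coordinate. The leading monomial of any nonzero element of $\Lambda$ of degree at most $m$ can be lowered by subtracting a polynomial multiple of $b$, and we conclude by induction.
\end{proof}

\section{The EKR-module property over the integers}\label{sect:integral}

The proof of Theorem~\ref{thm:integral} starts from the usual double count that inverts the finite Radon transform.

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
Let $\Pi_1,\ldots,\Pi_m$ be the parallel classes of canonical cliques. In each class the $q$ numbers $|C\cap L|$ add up to $q$. If the direction of the class is determined by $C$, then one of these numbers is $0$, and otherwise they all equal $1$. It follows that $s(C)$ divides $q$, and that $s(C)$ is the greatest common divisor of the differences $|C\cap L|-|C\cap L'|$ over all pairs of parallel canonical cliques $L,L'$.

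For a vertex $x$, add up $|C\cap L|$ over the $m$ canonical cliques $L$ through $x$. If $x\in C$, the sum is $q+m-1$. If $x\notin C$, it is $m-1$, because each of the other $q+1-m$ lines through $x$ meets $C$ once. Fix a point of $C$ and let $L_i\in\Pi_i$ pass through it. Since $\sum_{L\in\Pi_i}v_L$ is the all-ones vector $\mathbf{1}$, we obtain
\begin{equation}\label{eq:inversion}
v_C=\mathbf{1}+\sum_{i=1}^m\sum_{L\in\Pi_i}\frac{|C\cap L|-|C\cap L_i|}{q}\,v_L.
\end{equation}
Thus $\frac{q}{s(C)}v_C$ is an integral combination of the $v_L$.

Conversely, suppose that $av_C=\sum_L b_Lv_L$ with $b_L\in\Z$. For parallel canonical cliques $L,L'$, the inner product with $v_L-v_{L'}$ gives
$$a\big(|C\cap L|-|C\cap L'|\big)=q(b_L-b_{L'}).$$
Hence $q$ divides $a\,s(C)$. Finally, $s(C)=q$ if and only if $C$ is a line.
\end{proof}

\begin{rem}
The non-canonical cliques of $GP^*(81,10)$ have $s(C)=3$, which explains the coefficients $\pm 1/3$ computed in \cite[Section 5.2]{AGLY}. The last sentence of Theorem~\ref{thm:integral} also follows from the classical description of the minimum weight words in the $p$-ary code of $AG(2,q)$; see \cite{AK}.
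\end{rem}

\section{The strict-EKR property for unions of cyclotomic classes}\label{sect:strict}

As in \cite{AY}, we use Theorem~\ref{thm:subspace} to pass to subspaces. We then evaluate certain power sums exactly in characteristic $p$, instead of estimating complex character sums. Power sums have been applied to linearized polynomials in related problems, for instance by G\"olo\u{g}lu and McGuire \cite{GoMc}.

\subsection{Power sums over a subspace}\label{subsect:power-sums}
Let $n\geq 3$, and let $V$ be an $\F_p$-subspace of $\F_{q^2}$ of dimension $n$. The $\F_p$-linear maps $V\to\F_{q^2}$ form an $n$-dimensional vector space $V^*$ over $\F_{q^2}$. It contains the maps
$$z_i(x)=x^{p^i},\qquad i\in\Z/2n\Z,$$
which satisfy $z_i^p=z_{i+1}$. A relation $\sum_i a_iz_i=0$ implies the relation $\sum_i a_i^{p^j}z_{i+j}=0$, which we call its \emph{shift by $j$}.

A nonzero polynomial of degree less than $q$ cannot vanish on $V$. Hence $z_0,\ldots,z_{n-1}$ is a basis of $V^*$, and by shifting so is $z_1,\ldots,z_n$. We can therefore write
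\begin{equation}\label{eq:zn}
z_n=c_0z_0+c_1z_1+\cdots+c_{n-1}z_{n-1},\qquad c_0\neq 0.
\end{equation}
For a function $f\colon V\setminus\{0\}\to\F_{q^2}$, put $\sigma(f)=\sum_{x\in V\setminus\{0\}}f(x)$. In this section a \emph{monomial} is a product of nonnegative powers of the $z_i$, and its \emph{degree} is the sum of the exponents. Replacing a factor $z_i^p$ by $z_{i+1}$ preserves the function and lowers the degree by $p-1$. Let
$$M_0=(z_0z_1\cdots z_{n-1})^{p-1},\qquad\text{so that } M_0(x)=x^{q-1}.$$

\begin{lem}\label{lem:sums}
The following statements hold.
\begin{enumerate}[(1)]
\item If $M$ is a monomial with $0<\deg M<n(p-1)$, then $\sigma(M)=0$.
\item If $a_0,\ldots,a_{n-1}$ are nonnegative integers with sum $p-1$, then
$$\sigma\Big(z_n^{p-1}\prod_{i=0}^{n-1}z_i^{p-1-a_i}\Big)=-c_0\,\frac{(p-1)!}{a_0!\cdots a_{n-1}!}\prod_{i=0}^{n-1}c_i^{a_i}.$$
\end{enumerate}
\end{lem}

\begin{proof}
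Part (1) is the lemma behind the Chevalley-Warning theorem. In coordinates on $V\cong\F_p^n$, the function $M$ is a polynomial of degree less than $n(p-1)$ that vanishes at $0$. In each of its terms some variable has an exponent $k$ with $0\leq k<p-1$, and $\sum_{t\in\F_p}t^k=0$.

For (2), note that $\prod_{x\in V}(T-x)=T^q-\sum_{i<n}c_iT^{p^i}$ by \eqref{eq:zn}. Its derivative is $-c_0$, so \eqref{eq:Lagrange} gives $\sigma(M_0)=-c_0$. Now expand $z_n^{p-1}$ using \eqref{eq:zn}. The given function becomes a combination of monomials of degree $n(p-1)$ in $z_0,\ldots,z_{n-1}$. Each of them other than $M_0$ has an exponent at least $p$, so it can be lowered to degree $(n-1)(p-1)$ and contributes $0$ by (1). The coefficient of $M_0$ is given by the multinomial theorem.
\end{proof}

The next proposition is the key step. Its proof uses a run of consecutive vanishing power sums, as in the BCH bound for cyclic codes.

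\begin{prop}\label{prop:products}
Suppose that $n\geq 3$ is odd and that $V$ meets at most $\frac{p+1}{2}$ cyclotomic classes of order $p+1$. If $i,l\in\{1,\ldots,n-1\}$ are distinct and $i$ is even, then $c_ic_l=0$.
\end{prop}

\begin{proof}
Put $h=\frac{p-1}{2}$, and consider the monomial
$$M=M_0\cdot\frac{z_n^{p-1}}{z_0^{h-1}z_i^{h}z_l}.$$
By Lemma~\ref{lem:sums}(2), $\sigma(M)$ is a nonzero multiple of $c_i^hc_l$. We must show that $\sigma(M)=0$.

Let $e=\frac{q+1}{p+1}$ and $\chi(x)=x^{e(q-1)}$. The function $\chi$ is constant on each cyclotomic class of order $p+1$, so it takes at most $h+1$ values $\zeta$ on $V\setminus\{0\}$. Expanding $\prod_\zeta(1-\chi/\zeta)=0$ expresses the constant function $1$ as a linear combination of $\chi,\chi^2,\ldots,\chi^{h+1}$. It is therefore enough to prove that
\begin{equation}\label{eq:run}
\sigma(M\chi^j)=0\qquad\text{for } 1\leq j\leq h+1.
\end{equation}

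Let $R=\{1,3,\ldots,n-2\}$. Since $n$ is odd, we have $e=1+\sum_{r\in R}(p-1)p^r$, and thus
$$je=j+\sum_{r\in R}\big((p-j)p^r+(j-1)p^{r+1}\big).$$
The function $M_0\chi^j$ sends $x$ to $x^{(q-1-je)+q\cdot je}$, so
\begin{equation}\label{eq:digits}
M_0\chi^j=z_0^{p-1-j}\,z_n^{j}\prod_{r\in R}z_r^{j-1}\,z_{r+1}^{p-j}\,z_{n+r}^{p-j}\,z_{n+r+1}^{j-1}.
\end{equation}
The right side has degree $n(p-1)$. Passing from $M_0\chi^j$ to $M\chi^j$ preserves the sum of the exponents and changes only those of $z_0,z_i,z_l,z_n$, which become
$$
\begin{array}{c|c|c|c|c}
z_0 & z_i & z_l\ (l\text{ even}) & z_l\ (l\text{ odd}) & z_n\\ \hline
h+1-j & h+1-j & p-1-j & j-2 & p-1+j
\end{array}
$$
Unless $j=1$ and $l$ is odd, all exponents are nonnegative and that of $z_n$ is at least $p$. Then the degree can be lowered to $(n-1)(p-1)$, and Lemma~\ref{lem:sums}(1) gives \eqref{eq:run}.

Suppose that $j=1$ and $l$ is odd. The only negative exponent is the exponent $-1$ of $z_l$. The exponent of $z_{l+1}$ is $h$ if $l+1=i$ and $p-1$ otherwise, so it is positive. Replace one factor $z_{l+1}$ by $z_l^p$ to obtain a monomial of degree $(n+1)(p-1)$. By \eqref{eq:digits} and the table, this monomial contains the factor $z_n^pz_{n+1}^{p-1}=z_{n+2}$. Using this identity lowers the degree by $2(p-1)$, and Lemma~\ref{lem:sums}(1) applies again.
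\end{proof}

\subsection{Proof of Theorem~\ref{thm:strict}}
It remains to show that the sparse relations permitted by Proposition~\ref{prop:products} are incompatible with their own shifts.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Since $n$ is odd, $p+1$ divides $q+1$. Thus the graph is a Peisert-type graph of type $(m,q)$ with $m\leq\frac{q+1}{2}$. Let $V$ be a maximum clique. After a translation we have $0\in V$, and $V$ is an $\F_p$-subspace of dimension $n$ by Theorem~\ref{thm:subspace}. If $n=1$, then $V$ is a line. Assume that $n\geq 3$, and use the notation of Section~\ref{subsect:power-sums}. By Proposition~\ref{prop:products}, there are two cases.

\smallskip
\emph{Case 1: $z_n=c_0z_0+c_iz_i$, where $i$ is even, $2\leq i\leq n-1$, and $c_i\neq 0$.}
The even shifts of this relation express every $z_j$ with $j$ odd in terms of $z_0,z_2,\ldots,z_{2n-2}$. These $n$ maps therefore span $V^*$, and so they are linearly independent. The shifts by $n$ and by $i$ give
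$$z_0=c_0^qz_n+c_i^qz_{n+i}=c_0^q\big(c_0z_0+c_iz_i\big)+c_i^q\big(c_0^{p^i}z_i+c_i^{p^i}z_{2i}\big).$$
Here $0<i<2i<2n$, and $z_{2i}$ has a nonzero coefficient. This contradicts linear independence.

\smallskip
\emph{Case 2: $c_i=0$ for all even $i\geq 2$.}
Solving \eqref{eq:zn} for $z_0$, we get $z_0=\sum_{i\in J}b_iz_i$, where $n\in J\subset\{1,3,\ldots,n\}$ and all $b_i$ are nonzero. The odd shifts of this relation show as before that $z_0,z_2,\ldots,z_{2n-2}$ are linearly independent. They also give
$$z_0=\sum_{i,l\in J}b_ib_l^{p^i}z_{i+l}.$$
All the indices $i+l$ are even and lie between $2$ and $2n$. If $i_0=\min J$ were less than $n$, then $z_{2i_0}$ would occur exactly once in this equation, which is impossible. Hence $J=\{n\}$. This means that $x^{q-1}$ is constant on $V\setminus\{0\}$, so $V$ is a line.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Mullin}]
Let $d\geq 4$ be an even common divisor of $p+1$ and $q+1$. Then $(-1)^n\equiv -1\pmod d$, so $n$ is odd. The connection set of $GP^*(q^2,d)$ consists of half of the cyclotomic classes of order $d$, and hence of half of those of order $p+1$. Thus Theorem~\ref{thm:strict} applies. If $q\equiv 3\pmod 4$, then $p\equiv 3\pmod 4$, and we may take $d=4$.
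\end{proof}

\section{Stability of canonical cliques in generalized Paley graphs}\label{sect:stable}

In this section $d\geq 2$ divides $q+1$, and $m=\frac{q+1}{d}$. A nonzero $z\in\F_{q^2}$ is a $d$-th power if and only if $z^{(q-1)m}=1$. Thus $C$ is a clique of $GP(q^2,d)$ if and only if
\begin{equation}\label{eq:clique}
(x-c)^m=(x^q-c^q)^m\qquad\text{for all } x,c\in C.
\end{equation}
Linear combinations of powers of $T-c$, with $c$ in a clique, were used by Hanson and Petridis \cite{HP} to bound the clique number of Paley graphs of prime order. Here we compare the spans of the two sides of \eqref{eq:clique}, which have the much smaller degree $m$.

\subsection{Interpolating the conjugation map on a clique}
Write $m=m_0+m_1p+\cdots+m_{n-1}p^{n-1}$ in base $p$. We have $m_0\geq 1$ because $p\nmid m$. Define
$$\D=\Big\{0\leq k\leq m:\ \binom{m}{k}\not\equiv 0\pmod p\Big\},\qquad W=\operatorname{span}_{\F_{q^2}}\{T^k:k\in\D\}.$$
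The set $\D$ is invariant under $k\mapsto m-k$, and $|\D|=\prod_i(m_i+1)$ by Lucas' theorem.

\begin{lem}\label{lem:phi}
Let $C$ be a clique of $GP(q^2,d)$ with $|C|\geq m+1$. There is a linear bijection $\varphi\colon W\to W$ such that
$$\varphi(u)(x)=u(x^q)\qquad\text{for all } u\in W,\ x\in C.$$
It satisfies $\varphi(1)=1$ and $\varphi\big((T-c^q)^m\big)=(T-c)^m$ for all $c\in C$, and it preserves the coefficient of $T^m$.
\end{lem}

\begin{proof}
Any $m+1$ distinct polynomials of the form $(T-a)^m$ span $W$. Indeed, if a linear functional $\ell$ on $W$ annihilates them, then $\sum_{k\in\D}\binom{m}{k}\ell(T^k)(-a)^{m-k}$ is a polynomial in $a$ of degree at most $m$ with $m+1$ roots, and so $\ell=0$.

The maps $u\mapsto(u(x))_{x\in C}$ and $u\mapsto(u(x^q))_{x\in C}$ are injective on $W$ because $|C|>m$. By \eqref{eq:clique}, the image of $(T-c)^m$ under the first equals the image of $(T-c^q)^m$ under the second, for each $c\in C$. Hence the two maps have the same image, and we let $\varphi$ be the second followed by the inverse of the first. The two stated values of $\varphi$ are immediate. The last assertion holds on the spanning set $\{(T-c^q)^m:c\in C\}$, and therefore on $W$.
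\end{proof}

Whenever $u$ and $Tu$ both lie in $W$, we have $\varphi(Tu)(x)=x^q\varphi(u)(x)$ on $C$. In this way we get many solutions of one rational interpolation problem, and we now count them.

\begin{prop}\label{prop:dichotomy}
Let $C$ be a clique of $GP(q^2,d)$ with $0\in C$ and $N=|C|\geq m+1$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There are $a\in\F_{q^2}^*$ and $0\leq r<n$ such that $x^q=ax^{p^r}$ for all $x\in C$.
\item We have $N\leq 2m$, and there is a set $I\subset\{0,\ldots,m\}$ of $N-m-1$ consecutive integers with $|I\cap\D|<|\D|/(m_0+1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U$ be the span of those $T^k$ with $k\in\D$ for which the last base-$p$ digit of $k$ is less than $m_0$. Then $U$ and $TU$ are contained in $W$, the elements of $U$ have degree less than $m$, and
$$\dim U=|\D|-\frac{|\D|}{m_0+1}.$$
By Lucas' theorem, $U$ contains $1$ and every polynomial $(T-a)^{m-1}$. The module
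$$\Lambda=\big\{(f_1,f_2)\in\F_{q^2}[T]^2:\ f_2(x)=x^qf_1(x)\text{ for all }x\in C\big\}$$
has codimension $N$, since the values of $f_2$ on $C$ can be prescribed freely. Let $\alpha$ and $\beta$ be as in Lemma~\ref{lem:module}. By Lemma~\ref{lem:phi},
$$\widetilde U=\big\{(\varphi(u),\varphi(Tu)):u\in U\big\}$$
is a subspace of $\Lambda\cap(W\times W)$ with the same dimension as $U$, and its first entries have degree less than $m$.

Suppose first that $\max(\alpha,\beta)>m$. By Lemma~\ref{lem:module}, every element of $\widetilde U$ is proportional over $\F_{q^2}(T)$ to $(1,F)$, where $F=\varphi(T)$. In other words, $\varphi(Tu)=F\varphi(u)$ for all $u\in U$. Taking $u=(T-c^q)^{m-1}$ with $c\in C$, we find
$$(F-c^q)\,\varphi(u)=\varphi\big((T-c^q)^m\big)=(T-c)^m.$$
The polynomial $F$ is not constant, since $F(x)=x^q$ on $C$. If $k$ is its degree and $a$ its leading coefficient, it follows that $F=c^q+a(T-c)^k$ for every $c\in C$. The choice $c=0$ gives $F=aT^k$. A choice $c\neq 0$ then shows that $(T-c)^k-T^k$ is constant, so $k=p^r$ for some $r\geq 0$ by Lucas' theorem. As $k\leq m<q$, we obtain (a).

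Suppose now that $\alpha,\beta\leq m$. Then $N=\alpha+\beta\leq 2m$. Each leading monomial of $\widetilde U$ is either $(T^k,0)$ with $k\in\D$ and $\alpha\leq k<m$, or $(0,T^k)$ with $k\in\D$ and $k\geq\beta$. Since $m\in\D$, and by the symmetry of $\D$,
\begin{align*}
\dim U&<|\{k\in\D:k\geq\alpha\}|+|\{k\in\D:k\geq\beta\}|\\
&=|\{k\in\D:k\leq m-\alpha\}|+|\{k\in\D:k\geq\beta\}|.
\end{align*}
Note that $m-\alpha<\beta$ because $N>m$. Hence the right side equals $|\D|-|I\cap\D|$, where $I=\{k\in\Z:m-\alpha<k<\beta\}$. This set has $N-m-1$ elements, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stable}}
We examine the two alternatives of Proposition~\ref{prop:dichotomy} in turn.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume that $0\in C$ and $N=|C|\geq m+1$.

Suppose that (a) holds, and fix a nonzero $c\in C$. For $x\in C$, the ratio $w=x/c$ satisfies $w^{p^n}=w^{p^r}$, and hence $w^{p^{n-r}}=w$. Thus $C\subset c\F_{p^t}$, where $t=\gcd(n-r,2n)$. Since $C$ is not collinear, $t$ does not divide $n$. It follows that $t<n$ and that $2n/t$ is odd, so $2n/t\geq 3$. Therefore $p^t\leq q/p$ and $p^t\leq q^{2/3}$, which gives both assertions.

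Suppose that (b) holds. Then $N\leq 2m$, which gives (2). For (1), assume that $d\mid(p+1)$. Both $m$ and $\frac{p+1}{d}$ are inverses of $d$ modulo $p$, so $m_0=\frac{p+1}{d}$. From $q+1\leq(p+1)\frac{q}{p}$ we get $m\leq m_0p^{n-1}$, and hence $m_{n-1}\leq m_0$.

For $0\leq k\leq m$, the digit of $k$ in position $n-1$ is automatically at most $m_{n-1}$. By Lucas' theorem, whether such a $k$ lies in $\D$ depends only on $k$ modulo $p^{n-1}$. Consequently, any $p^{n-1}$ consecutive integers in $\{0,\ldots,m\}$ include exactly
$$\prod_{i=0}^{n-2}(m_i+1)=\frac{|\D|}{m_{n-1}+1}\geq\frac{|\D|}{m_0+1}$$
elements of $\D$. By (b), we must have $N-m-1<p^{n-1}$, that is, $N\leq m+q/p$.
\end{proof}

\subsection{Second largest maximal cliques when $q$ is prime}
The lower bounds in Corollary~\ref{cor:prime} are known \cite{BEHW,GKSV,GSY}. We recall the construction from \cite{GKSV,GSY} in the proof.

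\begin{proof}[Proof of Corollary~\ref{cor:prime}]
Since $m\geq 3$, we have $p\geq 5$ and $m+1<p$. By Theorem~\ref{thm:stable}(1), a non-collinear clique has at most $m+1$ vertices.

Let $Z\subset\F_{p^2}^*$ be the subgroup of order $m$, and choose $\delta\in\F_{p^2}$ with $\delta^{p-1}=-1$. For distinct $\zeta,\zeta'\in Z$ we have $\zeta^p=\zeta^{-1}$, and so
$$(\delta\zeta-\delta\zeta')^{p-1}=(\zeta\zeta')^{-1},\qquad(\delta\zeta)^{p-1}=-\zeta^{-2}.$$
The first identity shows that $\delta Z$ is a clique, and that it is not collinear. The second shows that $\delta Z\cup\{0\}$ is a clique when $m$ is even. Thus $\omega_2$ is the largest size of a non-collinear clique, and we have proved (1) and the first assertion of (2).

Now let $m$ be odd, and assume the condition on binomial coefficients. We show that every clique $C$ with $m+1$ vertices is collinear. Put $P(T)=\prod_{c\in C}(T-c)$, and consider the matrices
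$$G=\big((x-c)^m\big)_{x,c\in C},\qquad A=\big((x-c)^m/P'(c)\big)_{x,c\in C},$$
acting on the functions $C\to\F_{p^2}$. By \eqref{eq:Lagrange} and the binomial theorem, for $0\leq k\leq m$ the matrix $A$ sends the function $x^k$ to $\lambda_kx^k$ plus a polynomial in $x$ of lower degree, where
$$\lambda_k=(-1)^{m-k}\binom{m}{k}\neq 0.$$
Hence $A$ has the eigenvalues $\lambda_0,\ldots,\lambda_m$, and $G$ is invertible. The eigenvalue $\lambda_1=m$ differs from $\lambda_0=-1$, $\lambda_{m-1}=-m$, and $\lambda_m=1$. By our assumption, it is therefore simple.

The entries of $G$ lie in $\F_p$ by \eqref{eq:clique}. The equation $A\mathbf{1}=-\mathbf{1}$ says that the vector $(1/P'(c))_{c\in C}$ equals $-G^{-1}\mathbf{1}$, so the entries of $A$ also lie in $\F_p$. Since the span of $1$ and $x$ is invariant under $A$, and $\lambda_0\neq\lambda_1$, there is a $\lambda_1$-eigenvector of the form $x-b$. As $\lambda_1\in\F_p$ is a simple eigenvalue of a matrix over $\F_p$, this eigenvector is a scalar multiple of a vector over $\F_p$. Thus $C\subset a\F_p+b$ for some $a\in\F_{p^2}^*$.
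\end{proof}

\begin{rem}
The condition in Corollary~\ref{cor:prime}(2) can be tested with $O(p)$ operations in $\F_p$, but it does not always hold. For example, it fails for $p=41$ and $d=2$, since $\binom{21}{6}\equiv 21\pmod{41}$.
\end{rem}

\section{Open problems}\label{sect:open}

We close with two problems suggested by the proofs. The term $q/p$ in Theorem~\ref{thm:stable} is caused by the binomial coefficients $\binom{m}{k}$ that vanish modulo $p$.

\begin{prob}
For Paley graphs, replace the term $q/p$ in Theorem~\ref{thm:stable}(1) by $o(q)$ when $p$ is fixed and $n\to\infty$, and remove the condition on binomial coefficients from Corollary~\ref{cor:prime}(2).
\end{prob}

Theorem~\ref{thm:strict} becomes false for $n=1$ if $p$ is replaced by a proper prime power, by the examples in \cite[Section 5]{AGLY}. We do not know what happens for larger $n$.

\begin{question}
Let $Q$ be an odd prime power, and let $q$ be an odd power of $Q$ with $q>Q$. If $S\subset\F_{q^2}^*$ is a union of at most $\frac{Q+1}{2}$ cyclotomic classes of order $Q+1$, must $\operatorname{Cay}(\F_{q^2}^+,S)$ have the strict-EKR property?
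\end{question}

\end{document}
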